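\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Kos}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Homology of general ideals]{Homology of general ideals: products of Koszul cycles and transcendental Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial ring $S$ in $n\geq 4$ variables over a field $K$ of characteristic zero we give infinitely many sequences of degrees such that, for an ideal $I$ generated by general forms of these degrees,
\begin{itemize}
\item the only nontrivial products in the Koszul homology of $S/I$ are given by a general surjection $\bigwedge^2K^5\to K^7$,
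\item the Poincar\'e series of $K$ over $S/I$ is transcendental, and is obtained from Golod's formula by an explicit correction.
\end{itemize}
The first result rests on the argument by which Herzog, Welker and Yassemi proved that high powers of ideals are Golod. The second shows that Poincar\'e series need not be generically rational, which answers a question of McCullough and Peeva for rings defined by general forms. The bound $n\geq 4$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Ever since Anick \cite{Anick} found a local ring whose residue field has an irrational Poincar\'e series, it has been unclear how exceptional such rings are. McCullough and Peeva \cite{McCulloughPeeva} ask whether Poincar\'e series are generically rational or generically irrational. Rossi and \c Sega \cite{RossiSega} raise the corresponding question for families of rings parametrized by a variety; see also the introduction of \cite{KustinSegaVraciu}. We consider the most basic such families, the rings $S/I$ where $S=K[x_1,\ldots,x_n]$ and $I$ is generated by general forms of prescribed degrees. Here \emph{general} means that the coefficients lie in a suitable nonempty Zariski open set.

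The known results on generic commutative rings point towards rationality. The series is rational for all quotients of $S$ if $n\leq 3$ \cite{AvramovKustinMiller}, for generic Artinian Gorenstein algebras \cite{RossiSega}, and for large classes of compressed algebras \cite{KustinSegaVraciu}. The main tool is a Golod homomorphism from a complete intersection, which is also used in the recent study \cite{Diethorn} of $n+1$ general quadrics. The irrational examples of Anick and of B{\o}gvad \cite{Bogvad} have carefully chosen equations. We show that no such choice is needed. For instance, in characteristic zero,
\begin{quote}
\emph{five general forms of degree $186$ and $1\,602\,994$ general forms of degree $370$ in four variables define a ring with transcendental Poincar\'e series.}
\end{quote}
The proof has two parts.

\medskip
\noindent{\sf Products of Koszul cycles:}
Herzog, Welker and Yassemi \cite{HerzogWelkerYassemi}, following Levin \cite{Levin}, proved that high powers of an ideal in a regular local ring are Golod. They represent Koszul homology by cycles whose coefficients lie in a high power of the ideal, and this makes products and Massey operations trivial. We apply this idea to rings in which it just fails. All homology classes except five are represented by cycles whose coefficients have too high a degree to admit a nonzero product. The remaining five belong to the generators of lowest degree. In Theorem~\ref{general} we choose the number of further generators so that their ten products span a space of dimension seven, and we prove that the resulting map $\bigwedge^2K^5\to K^7$ is general.

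\medskip
\noindent{\sf Poincar\'e series:}
An exterior algebra on five generators modulo three general quadrics is Koszul dual to the enveloping algebra of an infinite periodic Lie algebra. This phenomenon, which is the closest precedent of our result, goes back to L\"ofwall and Roos \cite{LofwallRoos} and to Fr\"oberg and L\"ofwall \cite{FrobergLofwall}. Theorem~\ref{general} places this skew-commutative algebra inside the Koszul homology of a general commutative ring. In Theorem~\ref{main} we deduce a formula for the Poincar\'e series, and its transcendence, for every $n\geq4$. Proposition~\ref{golod} shows that two more general forms make the ring Golod, so both kinds of behavior occur generically in neighboring families. Our examples need characteristic zero and at least two different degrees. We make no claim about general forms of a single degree.

\medskip
Section~\ref{sec:prelim} computes the Poincar\'e series of rings with few products in Koszul homology, and recalls the periodic Lie algebra with a proof. In Section~\ref{sec:asym} we determine the products for general forms of large degree. Section~\ref{sec:series} combines the two. Our references for standard material are \cite{Avramov} and \cite{Eisenbud}.

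\section{Preliminaries regarding Koszul homology}
\label{sec:prelim}

Let $K$ be a field of characteristic zero, $S=K[x_1,\ldots,x_n]$, $\mm=(x_1,\ldots,x_n)$ and $V=S_1$. For a graded quotient $R=S/I$ we write $\Kos(R)=\bigwedge V\otimes R$ for the Koszul complex and $H(R)$ for its homology algebra. An element of $\bigwedge^iV\otimes R_j$ has homological degree $i$, \emph{order} $j$ and degree $i+j$. The differential $\partial$ preserves the degree and raises the order by one. We set
\[
\beta_i=\dim H_i(R),\qquad P_R(t)=\sum_{i\geq0}\dim\Tor_i^R(K,K)\,t^i .
\]

The last step in the following proof is L\"ofwall's computation for algebras of cube zero \cite{Lofwall}. We repeat it in order to keep track of the homological grading.

\begin{Proposition}
\label{formula}
Let $d\geq3$, and assume that
\begin{itemize}
\item[(i)] $I_j=0$ for $j<d$,
\item[(ii)] the multiplication $V\otimes I_d\to S_{d+1}$ is injective,
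\item[(iii)] $R_{2d-1}=0$.
\end{itemize}
Let $X=H_1(R)_d\cong I_d$ and $E=X\cdot X\subset H_2(R)_{2d}$. Then $E$ is spanned by all products of classes of positive homological degree. Regard $E^*$ as a space of alternating tensors in $X^*\otimes X^*$, and let $U(t)$ be the Hilbert series of the quadratic algebra $U=T(X^*)/(E^*)$. Then
\[
\frac{(1+t)^n}{P_R(t)}=1-\sum_{i=1}^n\beta_it^{i+1}+(1+t^{-1})\Big(\frac1{U(t^2)}-1+(\dim X)\,t^2\Big).
\]
\end{Proposition}

\begin{proof}
For $i\geq1$ the part of $H_i(R)$ of order $j$ is $\Tor^S_{i-1}(I,K)_{i+j}$. Hence, by (i) and (ii), the only homology of positive homological degree and order $<d$ is $X$, which has order $d-1$.

Choose a decomposition $\Kos(R)=B\oplus H\oplus C$, compatible with both gradings, where $B$ is the space of boundaries and $B\oplus H$ the space of cycles. We identify $H$ with $H(R)$ and write $H=K\oplus X\oplus H'$, where $H'$ has order $\geq d$. Let $N$ be the sum of $H'$, the part of $C$ of order $\geq d$, and the part of $B$ of order $\geq d+1$. Then $N$ is a subcomplex with homology $H'$, and
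\[
\mm^{d+1}\Kos(R)\subset N\subset\mm^d\Kos(R).
\]
By (iii) we have $XN=NN=0$ in $\Kos(R)$, which proves the assertion on products. Moreover $XX\subset\mm^{2d-2}\Kos(R)\subset N$. Thus $D=K\oplus X\oplus N$ is a DG subalgebra, and $D\to\Kos(R)$ is a quasi-isomorphism. The projection $D\to H(R)$ along $B\oplus C$ is a quasi-isomorphism as well. It is multiplicative, because the only products to be checked are those of two elements of $X$, and it sends a cycle to its class.

The acyclic closure of $K$ over $R$ is a minimal resolution \cite[Thm.~6.3.5]{Avramov}, and it is a semifree extension of $\Kos(R)$. Therefore $P_R(t)/(1+t)^n$ is the generating series of $\Tor^{\Kos(R)}(K,K)$. By the preceding paragraph it equals the generating series $P_H(t)$ of $\Tor^H(K,K)$ with respect to the total degree. This is the position in the resolution plus the homological degree coming from $H$.

It remains to compute $P_H(t)$. Write $H'=E\oplus Y$ with $Y$ graded. Give $H^{(1)}=X\oplus Y$ weight $1$ and $E$ weight $2$. Let $L$ be the kernel of the multiplication $H^{(1)}\otimes H^{(1)}\to E$, and set $G_0=K$, $G_1=H^{(1)}$ and
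\[
G_j=\bigcap_{i=0}^{j-2}(H^{(1)})^{\otimes i}\otimes L\otimes (H^{(1)})^{\otimes (j-2-i)}\qquad\text{for } j\geq2 .
\]
We place $G_j$ in position $j$. The space $G=\bigoplus_jG_j$ is the graded dual of the free product of $U$ and $T(Y^*)$. If $Y(t)$ is the series of $Y$ for the homological degree, then the series of $G$ for the total degree satisfies
\begin{equation}
\label{freeproduct}
1/G(t)=1/U(t^2)-tY(t).
\end{equation}

Let $F=H\otimes G$ be the complex of free $H$-modules whose differential multiplies the first tensor factor of $G_j$ into $H$. With $G_{-1}=0$, the definition of $G$ gives exact sequences
\begin{equation}
\label{strand}
0\to G_{j+2}\to H^{(1)}\otimes G_{j+1}\to E\otimes G_j\qquad\text{for } j\geq-1 .
\end{equation}
Choose graded complements $T_j\subset E\otimes G_j$ of the images. Then $T=\bigoplus_jT_j$ is a subcomplex of $F$ with zero differential and trivial $H$-action, and $F/T\to K$ is a quasi-isomorphism. We obtain a long exact sequence
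\[
\cdots\to\Tor^H(K,K)\otimes T\to G\to\Tor^H(K,K)\to\cdots .
\]
The first map preserves position and weight. On $G$ the two agree, while on $\Tor^H(K,K)\otimes T$ the weight exceeds the position by at least $2$. So this map is zero, and
\[
P_H(t)=G(t)+t\,T(t)P_H(t).
\]
From \eqref{strand} we get
\[
T(t)=(\dim E)\,t^2G(t)-t^{-1}\big((\dim X)t+Y(t)\big)G(t)+t^{-2}\big(G(t)-1\big).
\]
It follows that
\[
1/P_H(t)=(1+t^{-1})/G(t)-t^{-1}+(\dim X)t+Y(t)-(\dim E)t^3 .
\]
Now substitute \eqref{freeproduct}, and use $\sum_{i\geq1}\beta_it^i=(\dim X)t+(\dim E)t^2+Y(t)$.
\end{proof}

For $E=0$ the proposition gives the formula that characterizes Golod rings. We shall apply it with $\dim X=5$ and $\dim E=7$. Set
\[
\theta(t)=\prod_{j\geq1}(1-t^{2j-1})^5(1-t^{2j})^3=1-5t+7t^2-11t^5+\cdots .
\]
The next lemma is not new; see \cite{LofwallRoos} and \cite{FrobergLofwall}. We derive it from the theorem of Garland and Lepowsky.

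\begin{Lemma}
\label{periodic}
Let $K$ be algebraically closed and $\dim X=5$. Then $\mathrm{GL}(X)$ has a dense open orbit $\Oc$ on the Grassmannian of $7$-dimensional subspaces of $\bigwedge^2X^*$. For $E^*\in\Oc$ the algebra $T(X^*)/(E^*)$ has Hilbert series $1/\theta(t)$.
\end{Lemma}

\begin{proof}
Write $\mathfrak{sl}_3=\mathfrak s_0\oplus\mathfrak s_1$, where $\mathfrak s_0\cong\mathfrak{sl}_2$ consists of the skew-symmetric and $\mathfrak s_1$ of the traceless symmetric matrices. The graded Lie algebra
\[
\nn=\bigoplus_{j\geq1}\mathfrak s_{j\bmod 2}\,u^j
\]
has components of dimensions $5,3,5,3,\ldots$, so its enveloping algebra has Hilbert series $1/\theta(t)$. By \cite[Thm.~8.3]{Kac}, $\nn$ is the nilradical of a maximal parabolic subalgebra of the affine Kac--Moody algebra of type $A_2^{(2)}$. The Levi factor is finite-dimensional and contains the grading derivation.

By \cite[Thm.~8.6]{GarlandLepowsky}, the homology $H_i(\nn)$ is a direct sum of irreducible modules over the Levi factor. There is one summand for each minimal coset representative of length $i$ in the Weyl group modulo the Weyl group of the Levi factor. Here the Weyl group is infinite dihedral, and there is exactly one representative of each length. Thus each $H_i(\nn)$ lies in a single degree. It follows that
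\[
H_1(\nn)=\nn_1,\qquad H_2(\nn)=\Ker\big(\textstyle\bigwedge^2\nn_1\to\nn_2\big),
\]
because the right hand sides are nonzero. Hence $\nn$ is generated by $W=\nn_1$ and is defined by this $7$-dimensional space of quadratic relations. We must show that the orbit of this space under $\mathrm{GL}(W)$ is open.

The space $W$ is the irreducible $\mathfrak{sl}_2$-module of dimension $5$. Let $e,h,f\in\mathfrak{gl}(W)$ be the standard triple. The invariant symmetric form identifies $\bigwedge^2W$ with $\mathfrak{so}(W)$. Under this identification $g\in\mathfrak{gl}(W)$ acts by $\omega\mapsto g\omega+\omega g^*$, where $g^*$ is the adjoint of $g$. The module $\mathfrak{so}(W)$ is the sum of two irreducible modules, which are orthogonal for the trace form. They are $\langle e,h,f\rangle$ and our space of relations. Hence $g$ preserves the latter if and only if $g^*$ preserves the former.

The stabilizer is an $\mathfrak{sl}_2$-submodule of $\mathfrak{gl}(W)$. This module is multiplicity free, with highest weight vectors $1,e,e^2,e^3,e^4$, and $(e^j)^*=(-1)^je^j$. The elements
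\[
e^2e+ee^2=2e^3,\qquad e^3h-he^3=-6e^3,\qquad e^4f+fe^4
\]
are nonzero; for the last one, evaluate on a lowest weight vector. They have weight $6$, so none of them lies in $\langle e,h,f\rangle$. Therefore the stabilizer contains none of $e^2,e^3,e^4$, and it has dimension $4$. The orbit has dimension $21=7\cdot3$, which is the dimension of the Grassmannian.
\end{proof}

\section{Asymptotic behavior of products for general forms}
\label{sec:asym}

In this section $K$ is algebraically closed. We fix integers $n\geq4$, $a\geq0$ and $c\geq3$, and we let $d>c$ vary. Set $\Lambda=\bigwedge^2V$, $\lambda=\binom n2$, $s_j=\dim S_j$ and
\[
z(j)=(j-1)\binom{j+n-2}{n-2},\qquad q=z(2d)-5z(d)-a\,z(c).
\]
We only consider values of $d$ with $q\equiv7\pmod\lambda$, and we put $w=(q-7)/\lambda$. Our rings are
\begin{equation}
\label{ring}
R=S/(f_1,\ldots,f_5,\ g_1,\ldots,g_a,\ h_1,\ldots,h_w),
\end{equation}
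where $\deg f_i=d$, $\deg g_i=2d-c$ and $\deg h_i=2d-2$.

\begin{Theorem}
\label{general}
There exists an integer $d_0$ such that for $d\geq d_0$ and general forms $f_i,g_i,h_i$, the ring $R$ satisfies {\rm(i)--(iii)} of Proposition~\ref{formula} with
\[
\dim X=5,\qquad E=H_2(R)_{2d},\qquad \dim E=7,\qquad E^*\in\Oc .
\]
For $n=4$ and $a=0$ one may take $d_0=186$.
\end{Theorem}

The theorem contains a maximal rank statement for second syzygies, in the spirit of the theorem of Hochster and Laksov \cite{HochsterLaksov} on linear syzygies. To prepare its proof, let $Z$ be the cokernel of $\partial\colon\Kos_3(S)\to\Kos_2(S)$. It is generated by $Z_2=\Lambda$, and $\partial$ identifies it with the module of cycles in $V\otimes S$. Hence $\dim Z_j=ns_{j-1}-s_j=z(j)$ for $j\geq1$. For a graded quotient $A$ of $S$ we set
\[
Q(A)=(Z\otimes_SA)_{2d}=(\Lambda\otimes A_{2d-2})\big/\partial\big(\textstyle\bigwedge^3V\otimes A_{2d-3}\big).
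\]
Then $H_2(A)_{2d}$ is the kernel of $\partial\colon Q(A)\to V\otimes A_{2d-1}$.

\begin{Lemma}
\label{nosyzygy}
Let $d\gg0$, or let $a=0$. Then for general $f_i$ and $g_i$ the map
\begin{equation}
\label{injective}
S_{d-1}^{\,5}\oplus S_{c-1}^{\,a}\to S_{2d-1},\qquad (u,v)\mapsto\sum u_if_i+\sum v_ig_i
\end{equation}
is injective. If it is injective, then $A=S/(f,g)$ satisfies $\dim Q(A)=q$, and the multiplication $\bigwedge^2H_1(A)_d\to Q(A)$ is injective.
\end{Lemma}

\begin{proof}
Injectivity is an open condition, so one example suffices. Suppose first that $a=0$. For $n\geq5$ take $f_i=x_i^d$. For $n=4$ take $x_1^d,\ldots,x_4^d$ and $\ell^d$, where $\ell=x_1+\cdots+x_4$. By Stanley's hard Lefschetz theorem for monomial complete intersections \cite{Stanley}, multiplication by $\ell^{2d-2}$ is a bijection from degree $d-1$ to degree $3d-3$ of $S/(x_1^d,\ldots,x_4^d)$. So $\ell^d$ is injective in degree $d-1$. In both cases the claim follows, since a regular sequence of forms of degree $d$ has no syzygy of degree $<2d$.

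Now let $a>0$, and set $A'=S/(f)$ with $f$ as above. For a fixed $0\neq v\in S_{c-1}^{\,a}$, the image of the linear map $g\mapsto\sum v_ig_i\in A'_{2d-1}$ contains $v_iA'_{2d-c}$ for some $v_i\neq0$. Hence its rank is at least
\[
s_{2d-c}-5s_{d-1}=\frac{2^{n-1}-5}{(n-1)!}\,d^{\,n-1}+O(d^{\,n-2}).
\]
For $d\gg0$ this exceeds $as_{c-1}$, the dimension of the space of all $v$. So a general $g$ lies in none of the kernels.

Assume that \eqref{injective} is injective. Since $Z_j\subset V\otimes S_{j-1}$, the sum $\sum f_iZ_d+\sum g_iZ_c$ is direct, and so $\dim Q(A)=q$. Choose $\zeta_i\in V\otimes S_{d-1}$ with $\partial\zeta_i=f_i$. The product $\zeta_i\zeta_j$ is represented by $f_i\zeta_j-f_j\zeta_i\in Z_{2d}$. Suppose that $(c_{ij})$ is an alternating matrix with
\[
\sum_if_i\sum_jc_{ij}\zeta_j\ \in\ \sum f_iZ_d+\sum g_iZ_c .
\]
Then \eqref{injective} gives $\sum_jc_{ij}\zeta_j\in Z_d$ for all $i$. Applying $\partial$ we get $\sum_jc_{ij}f_j=0$, and so all $c_{ij}$ vanish.
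\end{proof}

For a subspace $B\subset\Lambda\otimes K^m$ let $r(B)$ be the rank of the submodule of $Z^m$ generated by $B$. The following stability property is proved by a count of Loomis--Whitney type.

\begin{Lemma}
\label{stable}
We have $n\,r(B)\geq2\dim B$. If equality holds, then $B=\Lambda\otimes T$ for a subspace $T\subset K^m$.
\end{Lemma}

\begin{proof}
The value of $\partial b$ at a point $v\in V^*$ is the contraction $\iota_vb$. Hence $r(B)=\dim\iota_vB$ for general $v$.

Let $y_1,\ldots,y_n$ be a general basis of $V$, with dual basis $v_1,\ldots,v_n$. Consider the basis of $\Lambda\otimes K^m$ consisting of the vectors $(y_i\wedge y_j)\otimes e_l$. Let $\pi_i$ be the coordinate projection onto the span of those basis vectors which involve $y_i$. It has the same kernel as $\iota_{v_i}$, so $\dim\pi_i(B)=r(B)$.

Order the basis so that the vectors involving $y_1$ are the smallest. Choose a basis of $B$ with pairwise distinct leading terms, and let $b_i$ be the number of leading terms involving $y_i$. The corresponding $b_i$ elements have independent images under $\pi_i$. Thus $r(B)\geq b_i$ for all $i$, and the inequality follows from $\sum_ib_i=2\dim B$.

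If equality holds, then $r(B)=b_1$. By the choice of the order, the $b_1$ elements whose leading term involves $y_1$ are fixed by $\pi_1$. They therefore span $\pi_1(B)$, and so $\pi_1(B)\subset B$. Now $\pi_1$ is the action on $\Lambda\otimes K^m$ of the element $y_1\otimes v_1$ of the Lie algebra $\mathfrak{gl}(V)$. As the general basis varies, these elements span $\mathfrak{gl}(V)$. Hence $B$ is a $\mathfrak{gl}(V)$-submodule. Since $\Lambda$ is irreducible, $B$ has the stated form.
\end{proof}

Fix $f$ and $g$ such that \eqref{injective} is injective, and write $A=S/(f,g)$ and $Q=Q(A)$. We regard $h=(h_1,\ldots,h_w)$ as a point of the affine space $\mathbb A=(A_{2d-2})^w$. Then
\[
Q(R)^*=\{\eta\in Q^*\colon\ \eta(\Lambda\otimes h_i)=0\text{ for } i=1,\ldots,w\}.
\]
A tuple $\eta=(\eta_1,\ldots,\eta_m)\in(Q^*)^m$ defines a linear map
\[
\Lambda\otimes K^m\to(A_{2d-2})^*,\qquad b\otimes e_l\mapsto\eta_l(b\otimes-),
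\]
whose kernel we denote by $B(\eta)$. For fixed $\eta$, the points $h$ with $\eta_1,\ldots,\eta_m\in Q(R)^*$ form a linear subspace of $\mathbb A$ of codimension
\begin{equation}
\label{codim}
w\,\big(m\lambda-\dim B(\eta)\big).
\end{equation}

\begin{Proposition}
\label{fullrank}
There exists $d_0$, independent of $f$ and $g$, with the following property. If $d\geq d_0$, $m\leq7$ and $h$ is general, then $B(\eta)=0$ for all linearly independent $\eta_1,\ldots,\eta_m\in Q(R)^*$. For $n=4$ and $a=0$ one may take $d_0=186$.
\end{Proposition}

\begin{proof}
Set $p=s_{2d-2}-5s_{d-1}-as_{c-1}$. We first show that for every subspace $B\subset\Lambda\otimes K^m$,
\begin{equation}
\label{image}
\text{the image of $B\otimes A_{2d-2}$ in $Q^m$ has dimension at least } r(B)\,p .
\end{equation}
Let $r=r(B)$. Choose $r$ elements of $B$ and $r$ coordinates of $V\otimes K^m$ on which $\partial$ is given by an $r\times r$ matrix of linear forms with nonzero determinant. This matrix defines an injection $(S_{2d-2})^r\to(S_{2d-1})^r$. Passing to $(A_{2d-1})^r$ lowers the rank by at most $r(5s_{d-1}+as_{c-1})$. The resulting map factors through the image in question, which proves \eqref{image}.

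Let $\eta_1,\ldots,\eta_m$ be linearly independent with $B(\eta)\neq0$. Then $B(\eta)$ is not of the form $\Lambda\otimes T$. Indeed, a nonzero vector $(t_l)\in T$ would give $\sum t_l\eta_l=0$, because $\Lambda\otimes A_{2d-2}$ maps onto $Q$. Hence $\beta=\dim B(\eta)$ satisfies $1\leq\beta<m\lambda$. By Lemma~\ref{stable} we have $r(B(\eta))\geq r_\beta$, where $r_\beta$ is the least integer greater than $2\beta/n$.

Fix $\beta$, and consider the set of pairs $(\eta,h)$ such that $\eta$ is an independent tuple in $Q(R)^*$ with $\dim B(\eta)=\beta$. The space $B(\eta)$ varies in a Grassmannian of dimension $\beta(m\lambda-\beta)$. Once it is fixed, $\eta$ annihilates the image in \eqref{image}. Using \eqref{codim} and $q-\lambda w=7$, we see that the set has dimension at most
\begin{align*}
&\beta(m\lambda-\beta)+(mq-r_\beta p)+\dim\mathbb A-w(m\lambda-\beta)\\
&\qquad=\dim\mathbb A+7m+\beta(m\lambda-\beta)-(r_\beta p-w\beta).
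\end{align*}
So it does not dominate $\mathbb A$, provided that $p>0$ and
\begin{equation}
\label{numerical}
r_\beta p-w\beta>49+\beta(7\lambda-\beta)\qquad\text{for }1\leq\beta<7\lambda .
\end{equation}

With $\gamma=(2^{n-1}-5)/(n-1)!>0$ we have
\[
p=\gamma d^{\,n-1}+O(d^{\,n-2}),\qquad w=\frac2n\,\gamma d^{\,n-1}+O(d^{\,n-2}).
\]
Since $r_\beta\geq(2\beta+1)/n$, the left hand side of \eqref{numerical} is at least $\gamma d^{\,n-1}/n-O(d^{\,n-2})$. Thus \eqref{numerical} holds for $d\gg0$.

For $n=4$ and $a=0$ we have
\[
p=\frac{d^3-5d^2-4d}2,\qquad w=\frac{3d^3-2d^2+3d-6}{12},\qquad r_\beta\geq\frac{\beta+1}2 .
\]
Here $w-p/2=(13d^2+15d-6)/12>0$ and $\beta\leq41$, and the right hand side of \eqref{numerical} is at most $490$. It therefore suffices that $p/2-41(w-p/2)>490$, that is,
\[
3d^3-548d^2-627d-5634>0 .
\]
This holds for $d\geq186$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
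We keep $f$ and $g$ fixed as above, and let $h$ be general. Conditions (i) and (ii) and the equality $\dim X=5$ follow from the injectivity of \eqref{injective}, since the $g_i$ and $h_i$ have degree $>d$. We identify $X$ with $H_1(A)_d$.

Let $\Gamma_m$ be the set of pairs $(\eta,h)$ with $B(\eta)=0$ and $\eta_1,\ldots,\eta_m\in Q(R)^*$. By \eqref{codim} it is a vector bundle over an open subset of $(Q^*)^m$. If it is nonempty, it is irreducible of dimension
\[
mq+\dim\mathbb A-wm\lambda=\dim\mathbb A+7m .
\]
By Proposition~\ref{fullrank}, for $m\leq 7$ its fiber over a general $h$ consists of all independent $m$-tuples in $Q(R)^*$. For $m=1$ this gives $\dim Q(R)\leq7$. On the other hand $\dim Q(R)\geq q-\lambda w=7$. Hence $\dim Q(R)=7$.

Next we prove (iii). Let $\psi\in(R_{2d-1})^*$ and $v\in V^*$. The functional $\eta=(v\otimes\psi)\circ\partial\in Q(R)^*$ is given by
\[
\eta\big((x\wedge y)\otimes u\big)=v(y)\psi(xu)-v(x)\psi(yu).
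\]
Thus $B(\eta)$ contains $\bigwedge^2\Ker v\neq0$, and Proposition~\ref{fullrank} with $m=1$ forces $\eta=0$. Given $x$, choose $v$ and $y$ with $v(x)=0$ and $v(y)=1$. We find $\psi(xu)=0$ for all $u\in R_{2d-2}$. So $\psi=0$, which means $R_{2d-1}=0$. In particular $H_2(R)_{2d}=Q(R)$.

By Lemma~\ref{nosyzygy} the restriction map $Q^*\to\bigwedge^2X^*$ is surjective. Hence the tuples $\eta\in(Q^*)^7$ whose restrictions are not a basis of a member of $\Oc$ form a proper closed subset. The part of $\Gamma_7$ lying over this subset has dimension $<\dim\mathbb A+49$. Its fiber over a general $h$ therefore has dimension $<49$. But this fiber is either empty or the set of all bases of $Q(R)^*$, which has dimension $49$. So it is empty. This says that $Q(R)^*$ maps isomorphically onto a member of $\Oc$. Dually, $\bigwedge^2X\to H_2(R)_{2d}$ is surjective and $E^*\in\Oc$.

Finally, the tuples $(f,g,h)$ for which the conclusions of the theorem hold form a constructible set, by Chevalley's theorem. We have shown that its fiber over a general $(f,g)$ is dense. Hence it contains a nonempty open set.
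\end{proof}

\section{The Poincar\'e series}
\label{sec:series}

We return to an arbitrary field $K$ of characteristic zero, and keep the notation $z(j)$ and $\theta(t)$. Our main result is the following.

\begin{Theorem}
\label{main}
Let $R=S/I$, where $I$ is given in one of the following two ways.
\begin{itemize}
\item[(a)] Let $n\geq4$, let $c=n!/2$, and let $d$ be a sufficiently large multiple of $c$. The ideal $I$ is generated by five general forms of degree $d$, three general forms of degree $2d-c$, and
\[
\big(z(2d)-5z(d)-3z(c)-7\big)\Big/\binom n2
\]
general forms of degree $2d-2$.
\item[(b)] Let $n=4$, $d\equiv6\pmod{12}$ and $d\geq186$. The ideal $I$ is generated by five general forms of degree $d$ and $(3d^3-2d^2+3d-6)/12$ general forms of degree $2d-2$.
\end{itemize}
Then
\[
P_R(t)=\frac{(1+t)^n}{1-\sum_{i=1}^n\beta_it^{i+1}+(1+t^{-1})\big(\theta(t^2)-1+5t^2\big)},
\]
and this series is transcendental over $\mathbb C(t)$.
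\end{Theorem}

\begin{proof}
Betti numbers do not change under extension of the field. Moreover, a nonempty open subset of an affine space over $\overline K$ contains a nonempty open subset defined over $K$. So we may assume that $K$ is algebraically closed.

We check the congruence required in Section~\ref{sec:asym}. The polynomial $(n-2)!\,z(j)$ has integer coefficients, and $z(0)=-1$. Hence $z(j)\equiv-1\pmod\lambda$ whenever $j$ is divisible by $\lambda\,(n-2)!=n!/2$. In case (a) we have $a=3$, and so
\[
q\equiv-1+5+3=7\pmod\lambda .
\]
In case (b) we have $a=0$, the value of $c$ is irrelevant, and $q=(3d^3-2d^2+3d+8)/2$. Thus $(q-7)/6=(3d^3-2d^2+3d-6)/12$, which is an integer for $d\equiv6\pmod{12}$.

In both cases $R$ is a ring \eqref{ring} to which Theorem~\ref{general} applies. Proposition~\ref{formula} and Lemma~\ref{periodic} now give the formula.

If $P_R(t)$ were algebraic, then by the formula $\theta(t)$ would be algebraic. The product $\theta(t)$ converges on the open unit disc. For every $N$ and $0<t<1$ it satisfies
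\[
0<\theta(t)\leq\prod_{j=1}^N(1-t^j)\leq N!\,(1-t)^N .
\]
A nonzero algebraic function has a Puiseux expansion at $t=1$, so it cannot vanish there to infinite order. This is a contradiction.
\end{proof}

The example in the introduction is case (b) with $d=186$. By \cite[Thm.~6.4]{AvramovKustinMiller}, every local ring of embedding dimension at most $3$ has a rational Poincar\'e series. Together with Theorem~\ref{main} this yields

\begin{Corollary}
\label{sharp}
Let $K$ have characteristic zero. General forms in $n$ variables define a ring with rational Poincar\'e series for every choice of degrees if and only if $n\leq3$.
\end{Corollary}

Our last result shows that the rings of Theorem~\ref{main} lie just outside the range in which all Koszul products vanish.

\begin{Proposition}
\label{golod}
In either case of Theorem~\ref{main}, add $w'\geq2$ further general forms of degree $2d-2$ to $I$. Then the resulting ring $R'$ is Golod.
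\end{Proposition}

\begin{proof}
Again we may assume that $K$ is algebraically closed. Conditions (i)--(iii) of Proposition~\ref{formula} pass from $R$ to $R'$. By Proposition~\ref{fullrank}, every nonzero $\eta\in Q(R)^*$ has $B(\eta)=0$. So the requirement $\eta\in Q(R')^*$ imposes $\lambda w'\geq12$ independent linear conditions on the new forms. Since $\dim Q(R)^*=7$, a general choice of these forms gives $Q(R')=0$. Hence $E=0$ for $R'$. As in the proof of Theorem~\ref{general}, constructibility shows that this holds on a nonempty open set of all the coefficients. Proposition~\ref{formula} now gives
\[
P_{R'}(t)=\frac{(1+t)^n}{1-\sum_{i=1}^n\dim H_i(R')\,t^{i+1}},
\]
which is the defining equality of a Golod ring.
\end{proof}

\end{document}
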